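# Micromodes in high dimension: a phase transition at the first moment and a sharp Arrhenius law for Bayesian robust regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Student-$t_\nu$ regression with $n$ observations, $d$ Gaussian covariates and noise of tail index $\beta$. If the noise has a finite mean and $n\ge Cd$, the posterior has exactly one critical point and the Langevin diffusion mixes in polynomial time. If $\beta\le1$ and $d,n/d\to\infty$, the posterior has $(n/d)^{(1+o(1))d}$ local modes. For $\beta<1$ the worst-case mixing time is $(n/d)^{((\nu+1)(1-\beta)+o(1))d}$. Mixing is exponentially slow in $d$ already for well-specified Cauchy regression. The lower bounds also hold for the Zig-Zag process and the standard Gibbs sampler.

## 1. Introduction

### 1.1 The model

We observe $y_j=a_j\cdot x_\star+\varepsilon_j$ for $j\le n$, where the $a_j$ are i.i.d. $N(0,I_d)$. The errors are i.i.d., independent of the $a_j$, and have an even density that is nonincreasing on $(0,\infty)$. They have *tail index* $\beta$ if $\mathbb P(|\varepsilon|>t)\sim ct^{-\beta}$ for some $c>0$.

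Fix $\nu>0$. With a flat prior and a Student-$t_\nu$ likelihood, in units that absorb $\sqrt\nu$, the posterior is
$$\pi(x)\propto\prod_{j=1}^n\big(1+(y_j-a_j\cdot x)^2\big)^{-(\nu+1)/2}.$$
Let $N$ be its number of local maxima. For the Langevin diffusion $dX_t=\nabla\log\pi(X_t)\,dt+\sqrt2\,dB_t$, put
$$T(D)=\sup_{|x-x_\star|\le D}\inf\{t:\|\mathbb P_x(X_t\in\cdot)-\pi\|_{TV}\le1/4\}.$$
The starting point must be restricted because $\pi$ has polynomial tails. Throughout,
$$\alpha=n/d,\qquad L=\log\alpha,\qquad\kappa=\nu+1,$$
and "whp" means with probability tending to one.

### 1.2 Previous results

Reeds [1] proved that the number of false maxima of the one-dimensional Cauchy location likelihood has a Poisson limit. Agrawal, Grazzi and Roberts [2] showed that extreme observations create local modes, which they call *micromodes*, in Student-$t$ location models with $\beta\le1$. For $d=1$ they found that the Zig-Zag process leaves the outermost micromode in time of order $n^{(\nu+1)(1/\beta-1)}$. This dominates the travel time to the bulk only if $\nu>\beta/(1-\beta)$, so they recommend a model at least as heavy-tailed as the data. They observed micromodes numerically in regression. They left open both the regression model and exit times in dimension $d>1$.

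For nonconvex robust regression, Mei, Bai and Montanari [3] proved uniqueness of the local minimum *inside a fixed ball* when $n\gtrsim d\log d$. Montanari and Saeed [4] obtained a weaker form of uniqueness for $n\ge Cd$, again in a fixed ball and with finite noise variance.

Conditions for geometric ergodicity of the Gibbs sampler are given in [5]. The polynomial mixing bounds of [6, 7] concern log-concave likelihoods. Bandeira, Maillard, Nickl and Wang [8] constructed nonlinear regression problems in which cold-start MCMC is exponentially slow. I know of no earlier asymptotic mode count or sharp mixing exponent for Student-$t$ regression.

### 1.3 New results

**Theorem 1 (finite mean).** Suppose $\mathbb E|\varepsilon|<\infty$. There is $C$ such that, if $n\to\infty$ and $1\le d\le n/C$, then whp $\pi$ has exactly one critical point in $\mathbb R^d$, and $T(D)\le nD^C$ for all $D\ge2$.

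**Theorem 2 (mode count and Arrhenius law).** Suppose the errors have tail index $\beta\in(0,1]$. Let $d\to\infty$ and $n/d\to\infty$, at arbitrary rates. Fix $K>1/\beta$ and put $T=T(\alpha^K)$. Then, in probability,
$$\text{(a)}\quad\frac{\log N}{d\log(n/d)}\to1,\qquad\qquad\text{(b)}\quad\frac{\log(1+T)}{d\log(n/d)}\to(\nu+1)(1-\beta).$$
(c) If $\beta=1$, then for every $\delta>0$ there is $c>0$ such that eventually $T\ge n^{-4}e^{cd}$ with probability at least $1-\delta$.

The lower bounds come from bottlenecks that obstruct many samplers. For a compact set $\Omega$, let $\Omega^+$ be its closed $1$-neighbourhood, and put $\Gamma(\Omega)=\pi(\Omega^+\setminus\Omega)/\pi(\Omega)$.

**Theorem 3 (traps).** In the setting of Theorem 2 there is a random compact set $\Omega\subset B(x_\star,\alpha^K)$ such that $\pi(\Omega)\le e^{-n}$ whp and:

- if $\beta<1$, then whp $\Gamma(\Omega)\le(n/d)^{-((\nu+1)(1-\beta)-o(1))d}$;
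- if $\beta=1$, then eventually $\Gamma(\Omega)\le e^{-cd}$ with probability at least $1-\delta$. Here $\delta>0$ is arbitrary, and $\Omega$ and $c>0$ depend on it.

Start a sampler from its invariant law conditioned on the position lying in $\Omega$. The probability that it leaves $\Omega$ within $k$ steps is at most:

1. $k(\Gamma(\Omega)+p)$, for any $\pi$-invariant chain, possibly with auxiliary variables, whose position moves by more than $1$ with conditional probability at most $p$ per step;
2. $k(1+6\operatorname{diam}\Omega)\Gamma(\Omega)$, for any two-block data-augmentation sampler in which $x$ is log-concave given the latent variables.

Item 1 covers small-step Metropolis chains. It also covers the Zig-Zag process, with or without subsampling, observed at intervals $d^{-1/2}$. Item 2 covers the usual normal–gamma Gibbs sampler.

Since the rates are arbitrary, the ratios in Theorem 2 are within $\delta$ of their limits, with probability at least $1-\delta$, whenever $C_\delta\le d\le n/C_\delta$. This includes large fixed $d$, and $d$ a small multiple of $n$.

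In particular, the remedy proposed in [2] fails for worst-case starts in high-dimensional regression: when $\beta\le1$, no choice of $\nu$ avoids exponential trapping. Well-specified $t_\nu$ regression mixes in polynomial time for $\nu>1$ and is exponentially slow for $\nu\le1$.

**Scope.** The lower bounds concern worst-case starts. I do not claim that a random start falls into a deepest trap. The matching upper bound is proved for the Langevin diffusion only. At $\beta=1$ a gap remains between $e^{cd}$ and $e^{o(dL)}$.

### 1.4 Ideas

Informally, at distance $\alpha^{1/\beta}$ from $x_\star$ there are parameters that fit about $d$ ordinary observations and $\beta d$ outliers to within $O(1)$. To move away, a sampler must give up $\beta d$ of these fits at once. Each costs a factor $\alpha^{\kappa(1/\beta-1)}$, which gives the exponent in (b).

We construct such parameters by quiet planting [9], using moment matching as in [10]. The upper bound is a path argument in the spirit of [11]. Its main step pushes an escape path onto the edges of the hyperplane arrangement $\{a_j\cdot x=y_j\}$, by a Federer–Fleming deformation [12] adapted to concave functions.

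## 2. Preliminaries

Translate so that $x_\star=0$. Put
$$r_j(x)=a_j\cdot x-\varepsilon_j,\quad\rho(r)=\tfrac12\log(1+r^2),\quad\psi=\rho',\quad V=\sum_j\rho(r_j),\quad U=\kappa V.$$
Thus $\pi=e^{-U}/Z$. Let $A$ be the matrix with rows $a_j$, and let $\omega_d$ be the volume of the unit ball. Write $B(R)=B(0,R)$ and $\mathcal E(f)=\int|\nabla f|^2d\pi$. The letter $g$ denotes a standard normal variable. Constants $c,C$ never depend on $n$ or $d$, and $\alpha$ always exceeds a large constant.

We use $|\psi|\le\frac12$, $|\rho''|\le1$, and
$$\rho(r+z)\le\rho(r)+\log(1+|z|),\qquad0\le\log(1+|r|)-\rho(r)\le\frac2{1+|r|}.\tag{1}$$
For $p,\sigma\ge0$ and $b\in\mathbb R$,
$$\mathbb E\frac{e^{p|g|}}{1+|\sigma g-b|}\le Ce^{p^2}\frac{\log(2+\sigma)}{1+\sigma+|b|}.\tag{2}$$
To check this, use $p|g|\le p^2+g^2/4$ and integrate directly. When $|b|>2\sigma$, split the integral at $|\sigma g|=|b|/2$.

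We also use two standard inequalities.

**(P)** A log-concave probability measure $\mu$ on a convex set of diameter $D$ satisfies $\operatorname{Var}_\mu f\le D^2\int|\nabla f|^2d\mu$ [13].

**(C)** Let $\phi_j$ be independent random $\ell_j$-Lipschitz functions vanishing at $0$, independent of $A$. Symmetrization and contraction [14] give
$$\mathbb E\sup_{|h|\le1}\Big|\sum_j\big(\phi_j(a_j\cdot h)-\mathbb E\phi_j(a_j\cdot h)\big)\Big|\le4\Big(d\sum_j\ell_j^2\Big)^{1/2}.$$

**Lemma 4.** Under the assumptions of Theorem 1 or Theorem 2, whp:

(i) $\|A\|\le2\sqrt n$ and $V(0)\le Cn$.

(ii) $\#\{j:|r_j(x)|\le u\}\le2nu/|x|+CdL$ for all $x\ne0$ and $u\ge0$. In particular, at least $n/2$ residuals exceed $|x|/8$ in absolute value.

(iii) If $|z|,|z'|\ge1$ and the angle between $z$ and $z'$ lies in $[CL/\alpha,\frac12]$, then $r_j(z)r_j(z')<0$ for some $j$.

(iv) $Z=\omega_de^{O(n)}$, and $\pi(|x|>R)\le e^{Cn}R^{-n/4}$ for all $R\ge1$.

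*Proof.* Part (i) is the usual Gaussian norm bound together with the law of large numbers.

The conditions in (ii) and (iii) define classes of subsets of $(a,\varepsilon)$-space with VC dimension $O(d)$. By the relative VC inequalities [15, Theorem 5.1], whp every such set of probability $p$ contains between $np/2-CdL$ and $2np+CdL$ observations. Since $\mathbb P(|r(x)|\le u)\le u/|x|$, this proves (ii).

For (iii), let the angle be $\varphi$, and let $g,g'$ be the coordinates of $a$ in the plane of $z,z'$, with $g$ along $z$. The two residuals change sign at $g=\varepsilon/|z|$ and at $g=(\varepsilon/|z'|-g'\sin\varphi)/\cos\varphi$. If $|\varepsilon|\le1$, these values are bounded and differ by at least $\tan\varphi$ for $g'$ in a subset of $[-2,2]$ of measure at least $2$. So the separation probability is at least $c\varphi$, which proves (iii).

Finally, (i), (ii) and (1) give $\frac n2\rho(|x|/8)\le U(x)\le Cn\log(2+|x|)$. Integrating in polar coordinates gives (iv). ∎

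**Lemma 5.** There is $b_0\in(0,\frac12)$ such that, for each fixed $b_1\ge1$ and $\alpha\ge\alpha_0(b_1)$, whp $\nabla^2V\succ0$ on $B(2b_0)$ and $x\cdot\nabla V(x)\ge d$ for $b_0\le|x|\le b_1$.

*Proof.* The error law is a mixture of uniform laws on intervals $[-S,S]$. Hence
$$\mathbb E\psi(z-\varepsilon)=\mathbb E\frac{\rho(z+S)-\rho(z-S)}{2S}$$
has the sign of $z$, and $\gamma:=\mathbb E\rho''(\varepsilon)=\mathbb E[\psi(S)/S]>0$. Choose $b_0$ so that $\mathbb E[\rho''(r(x))(a\cdot v)^2]\ge\gamma/2$ for $|x|\le2b_0$ and $|v|=1$. By continuity in $|x|$, we also have $\mathbb E[(a\cdot x)\psi(r(x))]\ge c(b_1)>0$ for $b_0\le|x|\le b_1$.

Let $[z]$ denote $z$ clipped to $[-M,M]$. Then
$$v^\top\nabla^2V v\ge\sum_j(1+\rho''(r_j))[a_j\cdot v]^2-\|A\|^2,\qquad x\cdot\nabla V\ge\sum_j[a_j\cdot x]\psi(r_j)-\frac{4nb_1^2}M.$$
The summands are bounded and Lipschitz in $(a_j\cdot x,a_j\cdot v)$. Apply Hoeffding's inequality on a net of small constant mesh, which has $e^{O(d)}$ points. Extend from the net using $\sum_j|a_j\cdot h|\le2n|h|$. For $\alpha\ge\alpha_0(M,\delta,b_1)$, both sums are then whp uniformly within $\delta n$ of their means, and $\|A\|^2\le(1+\delta)n$. Take $M$ large and $\delta$ small. ∎

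Call $f$ *centred* if it is smooth and bounded and $\int_{B(2b_0)}f\,d\pi=0$. The next two lemmas hold on the events above.

**Lemma 6.** Let $\mu_\theta(s)=s^{d-1}e^{-U(s\theta)}$ and $M,R\ge1$. Suppose $\mu_\theta(s')\le M\mu_\theta(s)$ for all unit vectors $\theta$ and all $b_0\le s\le s'\le R$. Then $\int_{B(R)}f^2d\pi\le CMR^2\mathcal E(f)$ for centred $f$.

*Proof.* For $b_0\le s\le2b_0\le s'\le R$, Cauchy–Schwarz gives
$$f(s'\theta)^2\mu_\theta(s')\le2Mf(s\theta)^2\mu_\theta(s)+2MR\int_{b_0}^R|\nabla f(t\theta)|^2\mu_\theta(t)\,dt.$$
Average over $s$, integrate over $s'$ and $\theta$, and apply (P) on $B(2b_0)$. ∎

**Lemma 7.** There is $C_1\ge1$ with the following property. Let $D\ge2$ and $\mathcal P\ge1$, and suppose that every centred $f$ satisfies
$$\int_{B(D^{C_1})}f^2d\pi\le\mathcal P\mathcal E(f)+\tfrac12\int f^2d\pi.$$
Then $T(D)\le C\mathcal Pn\log D$.

*Proof.* We have $|\nabla U|\le\kappa n$ and $\operatorname{tr}\nabla^2U\le4\kappa nd$. By the Feynman–Kac formula, the transition density satisfies
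$$p_t(x,z)\le e^{(U(x)-U(z))/2+2\kappa ndt}\,t^{-d/2}e^{-|x-z|^2/(4t)}.$$
Let $|x|\le D$ and $f_t=p_{t+1/n}(x,\cdot)/\pi$. Since $\omega_dn^{d/2}\le(C\alpha)^{d/2}\le e^{Cn}$, we get
$$0\le f_t\le\|f_0\|_\infty\le Ze^{U(x)+Cn}n^{d/2}\le D^{Cn}.$$
By Lemma 4(iv), we can choose $C_1$ so that $\pi(|z|>D^{C_1})\|f_0\|_\infty^2\le1/16$. Put $v(t)=\operatorname{Var}_\pi f_t$. The hypothesis, applied to $f_t$ minus a constant, gives
$$v\le2\mathcal P\mathcal E(f_t)+\tfrac18=-\mathcal Pv'+\tfrac18.$$
So $v(t)\le\frac18+D^{Cn}e^{-t/\mathcal P}$. The total variation distance is at most $\frac12\sqrt v$. ∎

## 3. Proof of Theorem 1

Let $|x|\ge b_1$ and $I=\{j:|r_j(x)|\le\sqrt{b_1}\}$. Lemma 4(ii) gives $|I|\le n(2b_1^{-1/2}+CL/\alpha)$. For any $M$,
$$x\cdot\nabla V=\sum_j(r_j+\varepsilon_j)\psi(r_j)\ge\frac{n-|I|}2-b_1^{-1/2}\sum_j|\varepsilon_j|-M|I|-\sum_j|\varepsilon_j|1_{|\varepsilon_j|>M}.$$
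Choose $M$, then $b_1$, then the lower bound on $\alpha$ large. By the law of large numbers, the right side is whp at least $n/4$ for all such $x$.

With Lemma 5, this gives $x\cdot\nabla V\ge d$ whenever $|x|\ge b_0$. All critical points therefore lie in $B(b_0)$, where $V$ is strictly convex, so there is exactly one. Lemma 6 applies with $M=1$ and every $R$, and Lemma 7 gives the mixing bound. ∎

## 4. Traps and lower bounds

In this section we assume the hypotheses of Theorem 2.

### 4.1 Planting

Condition on the errors. Choose $R\ge3$ and disjoint blocks $I_i\subset\{1,\dots,n\}$ of sizes $n_i\ge2$. For each index $j$ in a block choose an offset $c_j$ such that $t_j=(\varepsilon_j+c_j)/R\in[-1,1]$.

The *planted law* of $(\theta,A)$ is defined as follows. Draw $\theta$ uniformly on the unit sphere, and write $a_j=g_j\theta+a_j^\perp$. In each block independently, choose a uniform ordered pair $(j,j')$ of distinct indices, and draw
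$$g_j\sim\mathrm{Unif}[t_j-1/R,\ t_j+1/R],\qquad g_{j'}\sim\mathrm{Unif}[-t_{j'}-1,\ -t_{j'}+1].$$
All the other $g_k$, and all the $a_k^\perp\in\theta^\perp$, are independent standard Gaussians.

Let $P$ be the set of first indices $j$, which we call *planted*, and let $x_0=R\theta$. For $j\in P$, the residual $\xi_j=r_j(x_0)$ is uniform on $[c_j-1,c_j+1]$. The second index serves only to make every $g_k$ have mean zero.

Let $\mathcal L_\theta$ be the density of the planted law of $A$ given $\theta$ with respect to the true law.

**Lemma 8.** There is an absolute constant $C_0$ such that
$$\log\mathbb E\mathcal L_\theta^2\le\mathcal H:=\sum_i\log(1+C_0R/n_i).$$
Fix $\eta\in(0,1)$ and $0<\delta\le\delta_0(\eta)$. If $\sum_i1/n_i\le\delta d$ and $\mathcal H\le(1-\eta)d\log R$, then the planted and true laws of $A$ are within $C\sqrt\delta+o(1)$ in total variation.

*Proof.* For $q=\theta\cdot\theta'$ we have $\mathbb E\mathcal L_\theta\mathcal L_{\theta'}=\prod_iH_i(q)$, where $H_i$ is the contribution of block $i$.

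The density of a block is an average over ordered pairs, so $H_i$ is an average over two pairs. Disjoint pairs contribute $1$. The pairs intersect with probability at most $4/n_i$. They then contribute at most $C\min(R,(1-q^2)^{-1/2})$. Indeed, the wide uniform laws have bounded likelihood ratios, and the narrow ones have likelihood ratio at most $CR$ on an interval of length $2/R$. The bivariate normal density is at most $(1-q^2)^{-1/2}$.

The Hermite expansion of the block density shows that $H_i$ is a power series with nonnegative coefficients and constant term $1$. Its linear term vanishes because every $g_k$ has mean zero. Hence $H_i(q)-1\le4q^2(H_i(\frac12)-1)$ for $|q|\le\frac12$. Together these bounds give, for all $q$,
$$H_i(q)\le1+\frac{C_0q^2}{n_i}\min(R,e^s),\qquad s=-\tfrac12\log(1-q^2).$$
Taking $q=1$ proves the first claim.

Now let $\theta,\theta'$ be independent and uniform. On $\{s\le1\}$ the product is at most $e^{C\delta dq^2}$. This has mean $1+O(\delta)$, because the even moments of $\sqrt d\,q$ are at most those of $g$.

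The function $s\mapsto\sum_i\log(1+C_0e^s/n_i)$ is convex. It is at most $C_0\delta d$ at $0$ and equals $\mathcal H$ at $\log R$. So for $s\ge1$ the product is at most $e^{(1-\eta/2)ds}$. The density of $q$ is at most $\sqrt d\,e^{-(d-3)s}$, so this region contributes $o(1)$. The $\chi^2$-divergence is therefore $O(\delta)+o(1)$. ∎

The remaining observations only tilt the landscape near $x_0$.

**Lemma 9.** Suppose $|P|=O(d)$ and $\alpha L^4\le R\le\alpha^C$. Put $w=R/(\alpha L^4)$ and $V^\circ=\sum_{j\notin P}\rho(r_j)$. Under the planted law, for every fixed $C'$,
$$\sup_{|h|\le4w,\ |\tau|\le C'/\alpha}\big|V^\circ((1+\tau)(x_0+h))-V^\circ(x_0)-n\tau\big|=o_{\mathbb P}(d).$$

*Proof.* A residual $r=r_j(x_0)$ becomes $r'=(1+\tau)(r+z)$, where $z=a_j\cdot h+\tau\varepsilon_j/(1+\tau)$. We claim that
$$|\rho(r')-\rho(r)-\log(1+\tau)|\le C(w+|z|)\gamma_j,\qquad\gamma_j=\frac{\log(2+w+|r|)}{w+|r|}.$$
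If $w+|z|\le(w+|r|)/4$, use $\rho(t)=\log|t|+O(1/|t|)$. Otherwise bound the three terms separately using (1).

Given the errors, $\theta$ and the chosen pairs, each $g_j$ with $j\notin P$ has density at most $C$ times the normal density. By (2), the conditional mean of $(1+|g_j|)\gamma_j$ is at most $CL^2\log(3+|\varepsilon_j|)/(R+|\varepsilon_j|)$. Also $\gamma_j\le CL/w$. Summing over $j\notin P$ and averaging over the errors,
$$\mathbb E\sum(1+|g_j|)\gamma_j\le\frac{CnL^2}R,\qquad\mathbb E\sum\gamma_j^2\le\frac{CnL^3}{wR},\qquad\mathbb E\sum|\varepsilon_j|\gamma_j\le\frac{CnL^2}{R^{\beta/2}}.$$
Apply (C) conditionally to $\sum\gamma_j|a_j^\perp\cdot h|$. The supremum of the total error then has mean at most
$$C\big(nwL^2/R+\sqrt{dnwL^3/R}+dL^2R^{-\beta/2}\big)=o(d).$$
Finally, $(n-|P|)\log(1+\tau)=n\tau+o(d)$. ∎

### 4.2 The deepest traps, for $\beta<1$

Fix $\eta\in(0,\beta)$, and put
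$$R=\alpha^{1/\beta}/L,\qquad s=\lfloor\beta d\rfloor,\qquad m=\lfloor(1-\eta)d\rfloor.$$
Whp the number of errors in $[R/2,R]$ is of order $dL^\beta$, and the number in $[-1,1]$ is of order $n$. From the first group form $s$ blocks with sizes of order $L^\beta$. From the second form $m$ blocks with sizes of order $\alpha$. Take all $c_j=0$. Then $\sum1/n_i=o(d)$, and
$$\mathcal H\le s\log R+m\log(R/\alpha)+o(dL)=\big(1-\eta(1-\beta)+o(1)\big)d\log R.$$
By Lemma 8, it suffices to find a trap whp under the planted law.

Let $w=R/(\alpha L^4)$ and $\Omega=B(x_0,2w)$. Put $F(h)=\prod_{j\in P}(1+|r_j(x_0+h)|)^{-1}$. For $j\in P$,
$$r_j(x_0+h)=\xi_j+g_j\,\theta\cdot h+a_j^\perp\cdot h^\perp,$$
and $g_j\ge1/3$ for the $s$ planted outliers. On the shell $\mathcal S=\{w\le|h|\le3w\}$, independence and (2) therefore give
$$\mathbb EF(h)\le(CL)^{2d}w^{-s}(1+|h^\perp|)^{-m}.$$
Put $k=m+s-d$. Since $m\le d-2$, integration and Markov's inequality show that whp
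$$\int_{\mathcal S}F\le\omega_dw^{-k}e^{o(dL)}.\tag{3}$$

Whp $\sum_{j\in P}|a_j\cdot h|\le Cd|h|$ for all $h$, by the Gaussian norm bound. So $F$ changes by a factor of at most $e^{Cd}$ over unit distance. For $2w\le|h|\le2w+1$, inequality (3) thus implies $F(h)\le w^{-k}e^{o(dL)}$. Writing $F^\kappa=F^\nu F$, we obtain
$$\int_{2w\le|h|\le2w+1}F^\kappa\le\omega_dw^{-\kappa k}e^{o(dL)},\qquad\int_{|h|\le1}F^\kappa\ge\omega_de^{-Cd}.$$
By (1) and Lemma 9, $\pi(x_0+h)$ is proportional to $F(h)^\kappa$ on $|h|\le3w$, up to factors $e^{O(d)}$. Hence
$$\log\Gamma(\Omega)\le-\kappa k\log w+o(dL)=-\kappa(\beta-\eta)(1/\beta-1)\,dL+o(dL).$$
Let $\eta\to0$ slowly. The trap lies in $\{R/2<|x|<2R\}$, so Lemma 4(iv) gives $\pi(\Omega)\le e^{-n}$. This proves the first bullet of Theorem 3.

### 4.3 Traps for every $\beta\le1$

Fix a small $\delta>0$. Put $R=\alpha L^4$, so that $w=1$, and put $e_j=\varepsilon_j/\alpha$.

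There is a constant $M\ge1$ such that whp some set of at most $\delta d$ indices satisfies $0<e_j\le M$ and $\sum e_j\ge40d$:

- If $\beta<1$, take $M=100/\delta$ and $\lfloor\delta d\rfloor$ indices with $e_j\in[M/2,M]$.
- If $\beta=1$, take all indices with $e_j\in[M_0,M]$. By Chebyshev's inequality, whp there are at most $Cd/M_0$ of them and their $e_j$ sum to at least $cd\log(M/M_0)$. Choose $M_0$ and then $M$ large.

Sort these indices by decreasing $e_j$ and group consecutive ones into blocks of two, discarding any leftover. Give them offset $c_j=-3$. Whichever indices are planted, they form a set $O$ with $\sum_Oe_j\ge(40d-M)/2\ge18d$.

From the errors in $[-1,1]$, form $K_1d$ further blocks with sizes of order $\alpha$ and offset $0$. The integer $K_1$ is a large constant chosen below. Eventually
$$\sum1/n_i\le\delta d,\qquad\mathcal H\le\delta d\log R,\tag{4}$$
so Lemma 8 applies.

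Work under the planted law. Use coordinates $x=(1+\sigma/\alpha)(x_0+h)$, with $h\perp\theta$, on the box
$$\mathcal B=\{-1/M\le\sigma\le K_1+1,\ |h|\le4\}.$$
The Jacobian is constant up to a factor $e^{o(d)}$. By Lemma 9, whp $V=\text{const}+G+o(d)$ uniformly on $\mathcal B$, where
$$G(\sigma,h)=\sigma d+\sum_{j\in O}\rho(\xi_j+\sigma e_j+a_j\cdot h)+\Phi(h),\qquad\Phi(h)=\sum_{j\in P\setminus O}\big[\rho(\xi_j+a_j\cdot h)-\rho(\xi_j)\big].$$

*The inner wall.* For $|\sigma|\le1/M$ and $j\in O$ we have $\xi_j+\sigma e_j\in[-5,-1]$, where $\psi\le-1/6$. Whp $\sum_O|a_j\cdot h|\le Cd|h|$ for all $h$. So for a constant $h_0\in(0,1)$ that does not depend on $K_1$,
$$\partial_\sigma G\le d-3d+CMd|h|\le-d\qquad(|\sigma|\le1/M,\ |h|\le h_0).\tag{5}$$
Set $\Omega=\{0\le\sigma\le K_1,\ |h|\le h_0\}$. Eventually $\Omega^+\subset\mathcal B$, since $R/\alpha\to\infty$. Shifting $\sigma$ by $1/M$ shows that $\{-1/M\le\sigma<0,\ |h|\le h_0\}$ has mass at most $e^{-d/M+o(d)}\pi(\Omega)$.

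*The other walls.* We have $\mathbb E\Phi(h)=K_1d\,\chi(|h|)$, where $\chi(t)=\mathbb E[\rho(\xi+tg)-\rho(\xi)]$ and $\xi$ is uniform on $[-1,1]$. The computation in Lemma 5 shows that $\chi$ is strictly increasing. Also $\chi(t)\le t^2/2$. By (C) and Markov's inequality, for large $K_1$,
$$\sup_{|h|\le4}|\Phi-\mathbb E\Phi|\le K_1^{3/4}d$$
with probability at least $1-\delta$. On this event:

- $G\le2K_1^{3/4}d$ on $\Omega_0=\{0\le\sigma\le1/M,\ |h|\le K_1^{-1/2}\}\subset\Omega$;
- $G\ge(\min\{1,\chi(h_0)\}K_1-K_1^{3/4}-1)d$ on the part of $\mathcal B$ where $|h|>h_0$ or $\sigma>K_1$.

The ratio of the volumes of $\mathcal B$ and $\Omega_0$ is eventually at most $(CK_1)^d$. For large $K_1$, the second region therefore has mass at most $e^{-d}\pi(\Omega)$.

Thus $\Gamma(\Omega)\le e^{-d/(2M)}$. By Lemma 8, such a trap exists in $\{R/2<|x|<2R\}$ under the true law with probability at least $1-C\sqrt\delta-o(1)$. With Lemma 4(iv), this proves the second bullet of Theorem 3.

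### 4.4 Counting modes: Theorem 2(a)

The estimates just proved, including (5), show that the minimum of $V$ over $\mathcal B$ is attained in the interior. So, with planted probability at least $1-\delta-o(1)$, some local mode lies within angle $4/R$ of $\theta$.

Let $\mathcal A$ be the event that this happens and that $N\le R^{(1-2\delta)d}$. If $A$ has its true law and $\theta$ is independent of it, then $\mathcal A$ has probability at most $R^{(1-2\delta)d}(C/R)^{d-1}$. By Cauchy–Schwarz, Lemma 8 and (4), its planted probability is at most
$$\big(R^{\delta d}\,C^dR^{1-2\delta d}\big)^{1/2}\to0.$$
Hence $N>R^{(1-2\delta)d}$ with true probability at least $1-C\sqrt\delta-o(1)$. Since $\delta$ is arbitrary, this proves the lower bound.

For the upper bound, note that $(x,A,\varepsilon)\mapsto\nabla V(x)=\sum_j\psi(r_j)a_j$ is a submersion wherever $A$ has full rank. If some $r_j\ne0$, vary $a_j$ and $\varepsilon_j$ while keeping $r_j$ fixed. Otherwise vary $\varepsilon$. By Sard's theorem, almost surely all critical points are nondegenerate.

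Each critical point then gives an isolated solution $(x,u)\in\mathbb C^d\times\mathbb C^n$ of
$$u_j(1+r_j(x)^2)=1\quad(j\le n),\qquad\sum_ju_jr_j(x)a_j=0.$$
By the multihomogeneous Bézout theorem [16], the number of isolated solutions is at most the coefficient of $X^dY^n$ in $(2X+Y)^n(X+Y)^d$. This is at most $2^d\binom{n+d}d=e^{(1+o(1))dL}$. ∎

### 4.5 Exit times

Write $\mathcal W=\Omega^+\setminus\Omega$. Under the conditioned start, the law of the whole trajectory is at most $1/\pi(\Omega)$ times the stationary law. A chain that leaves $\Omega$ either visits $\mathcal W$ or jumps by more than $1$. A union bound proves item 1 of Theorem 3.

For item 2 we use two results of Lovász and Simonovits [17] on a log-concave probability measure $\mu$:

- for a ball $B$ and its concentric triple, $1-\mu(3B)\le(1-\mu(B))^2$;
- if $S_1,S_2,S_3$ partition a convex set of diameter $D$ and $\operatorname{dist}(S_1,S_2)\ge1$, then $D\mu(S_3)\ge\min\{\mu(S_1),\mu(S_2)\}$.

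Take a ball $B\supset\Omega$ of radius $\operatorname{diam}\Omega$. The first result gives $\mu(3B\setminus\Omega)\ge\mu(\Omega)(1-\mu(\Omega))$. The second, applied in $3B$, then gives
$$\mu(\Omega)(1-\mu(\Omega))\le(1+6\operatorname{diam}\Omega)\,\mu(\mathcal W).$$
Let $\mu$ be the law of $x$ given the latent variables, and average over them. The left side becomes the stationary probability of a step from $\Omega$ to its complement. This proves item 2 and completes Theorem 3.

Since $|\nabla U|\le\kappa n$, the Langevin diffusion moves by more than $1$ over a time of at most $n^{-3}$ with probability at most $e^{-n^2}$. Let $\bar\Gamma$ be the bound on $\Gamma(\Omega)$ in Theorem 3, and let $t=n^{-4}/\bar\Gamma$. Item 1, with $\lceil n^3t\rceil$ equal steps, shows that $X_t\in\Omega$ with probability $1-o(1)$. As $\pi(\Omega)\le e^{-n}$, some starting point in $\Omega$ has not mixed at time $t$. Since $\log n=o(dL)$, this proves the lower bound in Theorem 2(b). It also proves Theorem 2(c).

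## 5. The matching upper bound

In this section the only tail assumption is $\mathbb P(|\varepsilon|>t)\le Ct^{-\beta}$ for some $\beta<1$. Put $\Delta=\kappa(1-\beta)dL$ and $R_1=\alpha^{KC_1}$.

**Proposition 10.** Whp every centred $f$ satisfies
$$\int_{B(R_1)}f^2d\pi\le e^{\Delta+o(dL)}\mathcal E(f)+\tfrac12\int f^2d\pi.$$

By Lemma 7, this gives the upper bound in Theorem 2(b). For tail index $1$, apply it with every $\beta<1$. It remains to prove the proposition. All $o(dL)$ terms below are uniform.

### 5.1 Uniform estimates

Put $\lambda=e^{\sqrt L}$, $t_0=L^2/\alpha$, $w(x)=|x|/(\alpha\lambda)$ and $q=\beta/(1-\beta)$. For $u\ge1$ define
$$V_u(x)=\sum_j\log(u+|r_j(x)|),\qquad\Lambda_u(x,t)=\sum_j\log\Big(1+\frac{4t|\varepsilon_j|}{u+|r_j(x)|}\Big).$$

We have $r_j((1-t)x)=(1-t)r_j(x)-t\varepsilon_j$. If $|r|\ge u$, replacing $r$ by $(1-t)r$ multiplies both $u+|r|$ and $\sqrt{1+r^2}$ by at most $1-t/4$. So by Lemma 4(ii), for $1\le u\le|x|/8$ and $0\le t\le t_0$,
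$$V_u((1-t)x)\le V_u(x)-\tfrac{nt}8+\Lambda_u(x,t),\qquad V((1-t)x)\le V(x)-\tfrac{nt}8+\Lambda_1(x,t).\tag{6}$$

**Lemma 11.** There are constants $b_1\ge8$ and $C$ such that, with $\Theta=CdL^{4/5}$, whp the following hold for all $|x|\le2R_1$.

(a) If $1\le u\le8w(x)$ and $|h|\le u$, then $\displaystyle\sum_j\frac{u+|a_j\cdot h|}{u+|r_j(x)|}\le\Theta$.

(b) If $|x|\ge b_1$, $u\ge\max\{1,w(x)/4\}$ and $0\le t\le t_0$, then $\Lambda_u(x,t)\le nt/20+\Theta$.

(c) If $w(x)\ge1$ and $1\le u\le2w(x)$, then $V_u(x)-V_1(x)+q\Lambda_1(x,t_0)\le d\log|x|+o(dL)$.

*Proof.* Let $p=L^{1/5}$, and for fixed $x$ write $r=|x|g-\varepsilon$.

(a) We have $|a\cdot h|/u\le|g|+|g'|$ for an independent standard normal $g'$. By convexity and (2), a summand $X$ satisfies
$$\mathbb Ee^{pX}-1\le\mathbb E\frac{u\,e^{p(1+|g|+|g'|)}}{u+|r|}\le\frac{e^{Cp^2}L}{\alpha\lambda}\le\frac1\alpha.$$
So the sum exceeds $y$ with probability at most $e^{d-py}$. By Lemma 4(i), the sum is $Cn$-Lipschitz in $(x,u,h/u)$. A union bound over an $\alpha^{-2}$-net, which has $e^{O(dL)}$ points, proves (a).

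(b) By monotonicity, take $u=\max\{1,w(x)/4\}$. Let $X=4t|\varepsilon|/(u+|r|)$, so that $X\le4t+4t|x||g|/u$.

If $|x|\le\sqrt\alpha$, then $pX\le1+|g|$. Otherwise $(1+X)^p\le(CL^2\lambda p)^pe^{|g|}=\alpha^{o(1)}e^{|g|}$. In both cases $(1+X)^p\le3|x|^{\beta/2}e^{|g|}$. By (2) and the bound $\mathbb E\min\{1,|\varepsilon|/|x|\}\le C|x|^{-\beta}$,
$$\mathbb E(1+X)^p-1\le p\,\mathbb E[X(1+X)^p]\le Cpt|x|^{-\beta/2}\log|x|\le pt/20$$
if $b_1$ is large. Hence $\mathbb P(\Lambda_u>nt/20+y)\le e^{-py}$. Use an $\alpha^{-2}$-net in $x$ as before. For $t$, use monotonicity and a grid of mesh $1/\alpha$.

(c) Replace $|\varepsilon_j|$ by $\min\{|\varepsilon_j|,\alpha^{1/\beta}\}$ in the numerators of $\Lambda_1$. This costs at most $\sum_j\log_+(|\varepsilon_j|/\alpha^{1/\beta})$, which has mean $O(d)$ and does not depend on $x$. The left side becomes $\sum_j\log Y_j$, where
$$Y=\frac{u+|r|}{1+|r|}\Big(1+\frac b{1+|r|}\Big)^q\le1+C\,\frac{b+u(1+b^q)}{1+|r|},\qquad b=4t_0\min\{|\varepsilon|,\alpha^{1/\beta}\}.$$
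The exponent $q$ is chosen so that
$$\mathbb Eb^q\le Ct_0^q\alpha^{q/\beta-1}=CL^{2q}.$$
For $u\le4w(x)$, (2) gives
$$\mathbb EY-1\le Ct_0L|x|^{-\beta}+CL^{2q+1}/(\alpha\lambda)\le1/\alpha.$$
Thus $\mathbb E\prod_jY_j\le e^d$.

Split the range of $x$ into $O(L)$ dyadic shells $R/2\le|x|\le R$. By monotonicity we may take $u=2R/(\alpha\lambda)$ on each shell. Choose a $1$-net of the shell with at most $(3R)^d$ points. By Markov's inequality, whp $\sum\log Y_j\le d\log R+d\sqrt L$ at all net points of all shells.

Each $\log Y_j$ is a fixed linear combination of three terms $\log(c+|r_j|)$ with $c\ge1$. Applying (a) with $u=1$ at both points shows that the sum changes by $O(\Theta)$ between points at distance at most $1$. ∎

**Lemma 12.** For fixed $\eta\in(0,1)$, whp every set $I$ of $\ell\le(1-\eta)d$ rows satisfies $\det(A_IA_I^\top)\ge d^\ell e^{-\eta dL}$.

*Proof.* The determinant is a product of $\ell$ independent $\chi^2_k$ variables with $k\ge\eta d$. For $\gamma=\eta d/4$ we have $\mathbb E(\chi_k^2/d)^{-\gamma}\le(C/\eta)^\gamma$. So one set fails with probability at most $((C/\eta)^de^{-\eta dL})^{\eta d/4}$. There are at most $(e\alpha)^d$ sets, and $d\to\infty$. ∎

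The rest of the proof is deterministic.

### 5.2 The inner region

Let $R_0=4\alpha\lambda$. For $b_1\le s\le R_0$ and $0\le t\le t_0$, (6) and Lemma 11(b) give
$$\mu_\theta(s)/\mu_\theta((1-t)s)\le\exp(2dt-\kappa nt/16+\kappa\Theta).$$
The right side is at most $e^{\kappa\Theta}$, and it is at most $1$ when $t=t_0$. Iterate, and use Lemma 5 on $[b_0,b_1]$. Lemma 6 then applies with $M=e^{\kappa\Theta}$, so for centred $f$,
$$\int_{B(R_0)}f^2d\pi\le e^{o(dL)}\mathcal E(f).\tag{7}$$

### 5.3 A concave local free energy

Fix $z_0$ with $R_0\le R:=|z_0|\le R_1$. Put
$$w=w(z_0),\qquad Q=B(z_0,w),\qquad Q'=B(z_0,\tfrac12RL^3/\alpha),\qquad Q''=B(z_0,RL^3/\alpha).$$
All points of $Q''$ have norm $(1+o(1))R$. Write $s_j(x)=1+|r_j(x)|$ and $J(x)=\{j:|r_j(x)|\le w\}$. By Lemma 11(a), $|J(x)|\le2\Theta$ on $Q''$.

**Lemma 13.** At most $e^{o(dL)}$ index sets are contained in $J(z)$ for some $z\in Q''$.

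*Proof.* By Lemma 4(ii), the set $J_0=\{j:|r_j(z_0)|\le RL^6/\alpha\}$ has at most $3dL^6$ elements. Apply Lemma 11(a) at $z$, with $u=w$ and $h=(z-z_0)/(\lambda L^3)$. Each $j\in J(z)\setminus J_0$ contributes at least $L^3/4$, so there are at most $d/L^2$ such indices. The number of sets is therefore at most $(CL^6)^{2\Theta}(e\alpha L^2)^{d/L^2}=e^{o(dL)}$. ∎

For $x\in Q'$ define
$$\varphi_x(z)=\exp\Big(-\kappa V_1(x)-\kappa\sum_j\frac{|a_j\cdot(z-x)|}{s_j(x)}\Big)1_{|z-x|\le2w},\qquad m(x)=\int\varphi_x.$$
The function $\varphi_x$ is log-concave and supported in $Q''$. It satisfies $\varphi_x\le e^{-\kappa V_1}\le e^{-U}$. Define also
$$\mathcal F(x)=\nu V_1(x)+\min_{1\le u\le w}\big(V_u(x)-d\log u\big).$$
Then $\mathcal F\le\kappa V_1$. On a convex set where no residual changes sign, every $V_u$ is concave, and hence so is $\mathcal F$.

**Lemma 14.** On $Q'$, $m(x)=\omega_de^{-\mathcal F(x)+o(dL)}$.

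*Proof.* By Lemma 11(a), $V_u-V_1=\sum_j\log_+(u/s_j)+O(\Theta)$ for $1\le u\le w$. It therefore suffices to show that
$$\mathcal I:=\int_{|h|\le2w}e^{-\kappa\sum_j|a_j\cdot h|/s_j}\,dh=\omega_de^{o(dL)}\max_{1\le u\le w}u^d\prod_j\min\{1,s_j/u\}.$$

*Lower bound.* Restrict to $|h|\le u$ and replace each $s_j$ by $\max\{u,s_j\}$. By Lemma 11(a), the resulting integral is at least $\omega_du^de^{-2\kappa\Theta}$. Now restore the $s_j$ one at a time. If $\phi$ is even and log-concave, its one-dimensional marginals are even and unimodal. Hence $t\int\phi(h)e^{-t|a\cdot h|}dh$ is nondecreasing in $t$. So restoring $s_j$ multiplies the integral by at least $\min\{1,s_j/u\}$.

*Upper bound.* Relabel so that $s_1\le s_2\le\cdots$. Put
$$\ell=\min\{\lfloor(1-\eta)d\rfloor,\ \#\{j:s_j\le w\}\},\qquad u=\min\{w,s_{\ell+1}\}.$$
Keep only the first $\ell$ terms in the exponent, and integrate first over the kernel of these rows. Lemma 12 and the bound $\omega_{d-\ell}\le\omega_dd^{\ell/2}$ give
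$$\mathcal I\le\omega_d2^de^{\eta dL}w^{d-\ell}\prod_{j\le\ell}s_j.$$
On the other hand, $u^d\prod_j\min\{1,s_j/u\}=u^{d-\ell}\prod_{j\le\ell}s_j$. Either $u=w$ or $d-\ell\le\eta d+1$. In both cases the loss is $e^{O(\eta dL)}$. Let $\eta\to0$ slowly. ∎

### 5.4 Escape paths

**Lemma 15.** From each $x\in Q$ there is a polygonal path in $Q'$, of length at most $e^{o(dL)}$, along which $\mathcal F\le\mathcal F(x)+\Delta+o(dL)$, and whose endpoint $x'$ satisfies $\mathcal F(x')\le\mathcal F(x)-dL^2/20$.

*Proof.* The hyperplanes $\{r_j=0\}$ cut the slab
$$\{z:(1-t_0)|x|^2\le z\cdot x\le|x|^2\}$$
into closed convex polyhedra. Call these polyhedra and all their faces *cells*. We record three facts.

- By Lemma 4(iii) and convexity, any two points of a cell make an angle of at most $CL/\alpha$. Every cell used below lies within angle $O(L/\alpha)$ of $x$. It is therefore a bounded polytope contained in $Q'$.
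- A point $z$ of a cell of dimension at most one has at least $d-2$ zero residuals. Hence
$$V_1(z)\le V_u(z)-(d-2)\log u\qquad(u\ge1).\tag{8}$$
- Given a continuous concave function on a bounded cell, one can travel from any point to a vertex along at most $d$ segments without increasing the function. Indeed, on a chord through the current point, the function is nonincreasing in at least one direction. Follow that direction to a smaller face.

*Step 1: reach a vertex.* Descend for $\mathcal F$ within the smallest cell containing $x$. This leads to a vertex $v$ on the outer face of the slab. By (8),
$$\kappa V_1(v)\le\mathcal F(v)+2\log w\le\mathcal F(x)+o(dL).$$
Since $\mathcal F\le\kappa V_1$, it now suffices to find a path from $v$ on which $V_1$ rises by at most $(1-\beta+o(1))dL$, and at whose end $V_1$ has fallen by at least $dL^2/18$.

Put $E=V_w(v)-V_1(v)-d\log w$. Since $\log(|v|/w)=(1+o(1))L$, Lemma 11(c) gives
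$$E+q\Lambda_1(v,t_0)\le(1+o(1))dL.\tag{9}$$

*Step 2: the case $E\ge(1-\beta)dL$.* By (9), $\Lambda_1(v,t_0)\le(1-\beta+o(1))dL$. By (6), the radial segment from $v$ to $(1-t_0)v$ is a suitable path.

*Step 3: the case $E<(1-\beta)dL$.* Follow the same segment, and then descend for $V_w$ to a vertex $v'$. By (6) and Lemma 11(b), this path lies in $\{V_w\le H\}$, where $H=V_w(v)+\Theta$. Moreover, $V_w(v')\le H-dL^2/16$.

We now push the path onto the edges without leaving $\{V_w\le H\}$. Treat the cells in order of decreasing dimension. Let $F$ be a cell of dimension at least two whose relative interior meets the current path. Choose a point $z_F$ in that relative interior and off the path, with $V_w(z_F)>H$ if possible. Project the part of the path in $F$ from $z_F$ onto the relative boundary of $F$.

If $V_w(z_F)>H$, concavity shows that a ray from $z_F$ stays in $\{V_w\le H\}$ once it has entered that set. If no such $z_F$ exists, then $V_w\le H$ on all of $F$. In both cases the projected path lies in $\{V_w\le H\}$. It is still polygonal and has the same endpoints.

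After treating all cells and erasing loops, we have a simple path of edges from $v$ to $v'$. By (8), along this path
$$V_1\le H-(d-2)\log w=V_1(v)+E+o(dL),$$
and at $v'$ the bound improves by $dL^2/16$. These are the required estimates.

Finally, a vertex is determined by its set of zero residuals and by the slab face, if any, on which it lies. By Lemma 13 the path has $e^{o(dL)}$ edges. Each has length at most $R$. ∎

### 5.5 Proof of Proposition 10

We first prove the local inequality
$$\int_Qf^2e^{-U}\le e^{\Delta+o(dL)}\mathcal D+e^{-dL^2/30}\int_{Q''}f^2e^{-U},\qquad\mathcal D:=\int_{Q''}|\nabla f|^2e^{-U}.\tag{10}$$

Let $\bar f(x)=m(x)^{-1}\int f\varphi_x$. Write $z=x+h$ and differentiate in $x$ along a unit-speed path. The derivative of $\bar f$ is the mean of a directional derivative of $f$, minus the covariance of $f$ with the derivative of $\kappa\sum_j|a_j\cdot h|/s_j(x)$. The latter derivative is at most $Cnw$ in absolute value. By (P), almost everywhere along the path,
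$$|\bar f'|^2\le Cn^2w^4\,\mathcal D/m.$$

Now take $x\in Q$ and the path from Lemma 15. By Lemma 14,
$$m(x)\big(\bar f(x)-\bar f(x')\big)^2\le e^{\Delta+o(dL)}\mathcal D,\qquad m(x)\bar f(x')^2\le e^{-dL^2/20+o(dL)}\int_{Q''}f^2e^{-U}.$$
Also, (P) gives $\int f^2\varphi_x\le16w^2\mathcal D+m(x)\bar f(x)^2$. Therefore
$$\int f^2\varphi_x\le e^{\Delta+o(dL)}\mathcal D+e^{-dL^2/20+o(dL)}\int_{Q''}f^2e^{-U}.\tag{11}$$

Classify the points $z\in Q$ by the set $J(z)$ and the integers $\lfloor\log_2s_j(z)\rfloor$ for $j\in J(z)$. By Lemma 13 there are at most $e^{o(dL)}(CL)^{2\Theta}=e^{o(dL)}$ classes.

If $x$ and $z$ are in the same class, then $\sum_j|a_j\cdot(z-x)|/s_j(x)\le C\Theta$. Indeed, each term with $j\in J(x)$ is at most $3$, and Lemma 11(a) with $u=w$ bounds the remaining terms. The same holds with $x$ and $z$ exchanged, so $|V_1(x)-V_1(z)|\le C\Theta$. Moreover $V_1(z)-V(z)\le2\Theta$, by (1) and Lemma 11(a). Thus $e^{-U}\le e^{C\Theta}\varphi_x$ on the class of $x$. Summing (11) over one representative of each class proves (10).

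Finally, choose a maximal set of centres in $\{R_0\le|z|\le R_1\}$ such that distinct centres $z,z'$ satisfy $|z-z'|\ge\min\{w(z),w(z')\}$. Their balls $Q$ cover this annulus. By comparing volumes, each point lies in at most $(C\lambda L^3)^d=e^{o(dL)}$ of the balls $Q''$. Sum (10) over the centres, divide by $Z$, and add (7). This proves Proposition 10 and completes the proof of Theorem 2. ∎
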